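# Sample-Optimal Quantum State Tomography with Incomplete Pauli Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum state tomography (QST) must often work with few copies and missing measurement settings. Ma, Sun, Dong and Gong addressed both imperfections for Pauli measurements with a pre-trained autoencoder, supported by numerical evidence. We give a training-free estimator with optimal guarantees. Every $n$-qubit pure state can be reconstructed to infidelity $\epsilon$ from $O(2^n/\epsilon)$ nonadaptive Pauli measurements. This matches the lower bound for arbitrary collective measurements and removes the polynomial overhead in $n$ from the best previous Pauli bound. The rate survives random loss of any fixed fraction (less than one) of the settings outside a polynomial-size core. It is also attained with only $O((5/3)^n)$ of the $3^n$ settings, whereas $\Omega((3/2)^n)$ are necessary. A variant combines the optimal copy count with nearly linear running time. For states of rank $r$, we show that $O(2^nr^{2.74}/\epsilon^2)$ copies suffice.

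**Index Terms:** quantum state tomography, incomplete measurements, Pauli measurements, sample complexity, classical shadows.

## I. Introduction

QST turns measurement counts into a description of an unknown quantum state. On $n$ qubits, the simplest experiment measures each qubit in the $X$, $Y$ or $Z$ basis. This gives $3^n$ settings for a state of dimension $d=2^n$. In practice the counts are noisy because copies are scarce, and incomplete because some settings are never measured.

Ma et al. [1] treat missing settings as a mask and learn a latent representation of the remaining counts. They report full reconstructions for two and four qubits, but give no error bound. The strongest worst-case guarantee for Pauli measurements that we know of is due to Grewal et al. [2]. It uses $\widetilde O(d/\epsilon)$ copies, where the tilde hides factors polynomial in $n$ and $\log(1/\epsilon)$, and it does not address masks. Their paper asks whether the optimal rate $\Theta(d/\epsilon)$ is attainable with nonadaptive single-qubit measurements, and they reach it up to those factors.

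We attain this rate exactly, even when most settings are missing. Our estimator builds the state from blocks on a binary tree and joins two blocks by estimating one phase. Two facts drive the analysis. First, joining blocks of $m$ qubits costs a variance of $(5/3)^m$, while the number of blocks falls as $2^{-m}$, so the costs form a convergent series. Second, a mask multiplies the signal by a nonnegative number, which does not change its phase.

The contributions are as follows.

- We prove that nonadaptive Pauli measurements achieve expected infidelity $O(d/N)$ from $N$ copies of any pure state. No measurement does better by more than a constant factor.
- We retain this rate under random masks, with a number of settings that is $O((5/3)^n)$ for every accuracy.
- We give a variant with $O(d/\epsilon)$ copies and running time $\mathrm{poly}(n)\,d/\epsilon$.
- We obtain a copy count linear in $d$ for mixed states of any fixed rank.

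## II. Related Work

We review learning-based reconstruction, guarantees for local measurements, and variance bounds for classical shadows.

### A. Learning from incomplete data

Neural networks have been used to impute missing counts [3] and to encode masked counts directly [1]. Acharya, Kypraios and Guţă [4] observed numerically that few Pauli settings suffice for random low-rank states. Their proof of the corresponding concentration with few settings concerns Haar-random bases.

### B. QST with local measurements

Projected least squares learns a rank-$r$ state to trace distance $\epsilon$ from $O(n3^nr^2/\epsilon^2)$ Pauli measurements [5]. Grewal et al. [2] introduced the prefix tree that we use, and join its blocks by a noisy search.

Cho and Kim [6] join blocks on the same tree using linear shadow averages. They achieve $O(d/\epsilon)$ copies, but their measurements need entangling circuits. Our use of shadow averages follows theirs, and our mixed-state estimator extends their $2\times2$ eigenvector step. Tree-structured merging also appears in sparse-state learning [7]. Table I compares the pure-state results.

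**Table I.** Pure-state QST with infidelity $\epsilon$ and constant success probability.

| Scheme | Measurements | Copies | Settings |
|---|---|---|---|
| [5] | Pauli | $\widetilde O(3^n/\epsilon)$ | $3^n$ |
| [2] | Pauli | $\widetilde O(2^n/\epsilon)$ | $\widetilde O(2^n/\epsilon)$ |
| [6] | entangling, depth $O(\log n)$ | $O(2^n/\epsilon)$ | $\widetilde O(1)$ |
| This work | Pauli | $O(2^n/\epsilon)$ | $O((5/3)^n)$ |
| Lower bound | nonadaptive Pauli | $\Omega(2^n/\epsilon)$ | $\Omega((3/2)^n)$ |

### C. Classical shadows

The Pauli shadow estimator is due to Huang, Kueng and Preskill [8]. Acharya et al. [9] first proved a variance bound sublinear in $d$ for fidelity estimation, namely $o(d^{0.9675})$. Senge [10] reports $O(d^{0.7716})$, obtained from the worst-case shadow norm of general observables. Sublinear variance is therefore known. Lemma 1 below sharpens it to $d^{0.737}$ for rank-one observables.

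## III. Method

This section fixes the model and its limits, then develops the estimator.

### A. Preliminaries about QST

A *setting* is a string in $\{X,Y,Z\}^n$. Measuring it on one copy returns the $n$ single-qubit outcomes. A scheme is *nonadaptive* if all settings are chosen, possibly at random, before any outcome is seen. We use the fidelity $\mathcal F=\|\sqrt\rho\sqrt{\hat\rho}\|_1$ and the infidelity $\mathcal I=1-\mathcal F^2$.

For $b\in\{X,Y,Z\}^m$, write $v\in b$ when $|v\rangle=\bigotimes_i|v_i\rangle$ belongs to the product eigenbasis of $b$. The associated snapshot [8] is
$$S(v)=\bigotimes_{i=1}^m\big(3|v_i\rangle\langle v_i|-I\big).$$
Write $P\subset b$ when the Pauli string $P$ agrees with $b$ on its support, and let $|P|$ be the size of that support. Expanding the product gives, for every operator $B$,
$$\sum_{v\in b}\langle v|B|v\rangle S(v)=2^{-m}\sum_{P\subset b}3^{|P|}\,\mathrm{Tr}(PB)\,P. \tag{1}$$
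A uniform $b$ contains $P$ with probability $3^{-|P|}$, so the average of (1) over $b$ is $B$.

### B. Limits imposed by imperfect data

For a Haar-random pure state, every estimator based on $N$ copies satisfies
$$\mathbb E\,\mathcal I\ge\frac{d-1}{N+d}, \tag{2}$$
even with collective measurements [11]. Likewise, infidelity $\epsilon$ with high constant probability requires $\Omega(d/\epsilon)$ copies [12].

**Remark 1.** For two qubits and 100 copies in each of nine settings, (2) gives $\mathbb E(1-\mathcal F)\ge3/1808\approx1.66\times10^{-3}$. Reference [1] lists $1.85\times10^{-4}$ for this case. As we read its definitions, that figure cannot be the Haar-averaged infidelity, so we do not use it as a baseline.

The number of settings is also constrained. The next argument adapts a two-sign GHZ example [13] to arbitrary nonadaptive designs.

**Proposition 1.** Suppose a nonadaptive Pauli scheme uses at most $L$ distinct settings and achieves $\mathcal I<1/2$ with probability at least $2/3$ for every pure state. Then $L\ge\frac13(3/2)^n$, whatever the number of copies.

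*Proof.* Draw $c\in\{X,Y,Z\}^n$ and a sign uniformly. Prepare $(|c^+\rangle\pm|c^-\rangle)/\sqrt2$, where $|c^\pm\rangle$ is the product of the $\pm1$ eigenvectors of the $c_i$. A setting that agrees with $c$ on some qubit has the same outcome distribution for both signs. With probability at least $1-L(2/3)^n$, every chosen setting has this property. No estimate has infidelity below $1/2$ with two orthogonal states. The success probability is therefore at most $\frac12+\frac12L(2/3)^n$. ∎

The same example shows that deleting the $2^n$ settings $\{X,Y\}^n$ defeats every estimator. We therefore consider random masks, as in [1].

**Mask model.** Every setting other than $Z^n$ has a unique form
$$Z^{\,n-m-1}\,\sigma\,b,\qquad \sigma\in\{X,Y\},\quad b\in\{X,Y,Z\}^m,\quad 0\le m<n.$$
We call $m$ its *level* and the qubit measured in $\sigma$ its *pivot*. The two settings sharing $(m,b)$ form a *pair*. Each level-$m$ pair is available with probability $\theta_m\in(0,1]$, independently of the other pairs and of the state. The setting $Z^n$ is always available. Let $\Omega_m$ be the set of available $b$ at level $m$, and let $\xi_b$ be its indicator.

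### C. Learning a block representation

Set $\gamma=5/3$. The following bound is proved in Appendix A.

**Lemma 1.** For every positive semidefinite $\omega$ and all vectors $u,u'$ on $m$ qubits,
$$\mathbb E_b\sum_{v\in b}\langle v|\omega|v\rangle\,\big|\langle u'|S(v)|u\rangle\big|^2\le\gamma^m\,\mathrm{Tr}(\omega)\,\|u\|^2\|u'\|^2,$$
where $b$ is uniform on $\{X,Y,Z\}^m$.

**Blocks.** For a binary prefix $x$, let $\psi_x=(\langle x|\otimes I)\psi$ and $p_x=\|\psi_x\|^2$. Thus $\psi_x$ is the concatenation of $\psi_{x0}$ and $\psi_{x1}$. We maintain unnormalized estimates $\hat\psi_x$ with errors
$$e_x=\min_\phi\|\psi_x-e^{i\phi}\hat\psi_x\|^2 .$$
A *level-$m$ node* is a prefix of length $n-m-1$, so its two children are blocks on $m$ qubits.

**Merging.** Fix such a node $x$. Let $u_j=\hat\psi_{xj}/\|\hat\psi_{xj}\|$, taking any fixed unit vector if $\hat\psi_{xj}=0$. Write
$$\psi_{xj}=c_ju_j+w_j,\quad w_j\perp u_j,\qquad z_x=c_1\bar c_0,\qquad \bar e_x=e_{x0}+e_{x1}.$$
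The best relative phase between the children is $\arg z_x$. Given an estimate $\hat z_x$, we set
$$\hat\psi_x=\big(\hat\psi_{x0},\ e^{i\arg\hat z_x}\hat\psi_{x1}\big),\qquad \arg0:=0. \tag{3}$$

The next lemma controls how errors accumulate. It allows $\hat z_x$ to estimate $\lambda_xz_x$ for an unknown random real number $\lambda_x$. Let $G_m$ be the event that $\lambda_x\ge1/2$ at all nodes of levels below $m$, and put
$$D_m=\mathbb E\Big[\mathbf 1_{G_m}\sum_{|y|=n-m}e_y\Big].$$

**Lemma 2.** Suppose that, conditionally on the earlier levels, every level-$m$ node satisfies
$$\mathbb E|\hat z_x-\lambda_xz_x|^2\le p_xV_x ,$$
where $V_x\ge0$ is determined by those levels. Let $W_m=\mathbb E[\mathbf 1_{G_m}\sum_xV_x]$. Then
$$D_{m+1}^{1/4}\le D_m^{1/4}+3W_m^{1/4}.$$

*Proof.* We have $e_{xj}=(|c_j|-\|\hat\psi_{xj}\|)^2+\|w_j\|^2$. Put $c=\max_j|c_j|$, $c'=\min_j|c_j|$ and $\Delta=\arg\hat z_x-\arg z_x$. Choose the global phase to align the child with the larger $|c_j|$. The triangle inequality then gives
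$$\sqrt{e_x}\le\sqrt{\bar e_x}+J_x,\qquad J_x=c'\,|e^{i\Delta}-1|\le2c. \tag{4}$$

If $z_x=0$, then $J_x=0$. Otherwise, use $|e^{i\arg\alpha}-e^{i\arg\beta}|\le2|\alpha-\beta|/|\beta|$. On the event $\lambda_x\ge1/2$, this gives $J_x\le4|\hat z_x-\lambda_xz_x|/c$. Since $p_x\le2c^2+\bar e_x$, conditionally on the earlier levels,
$$\mathbb E\big[J_x^2\mathbf 1_{\lambda_x\ge1/2}\big]\le\min\Big\{4c^2,\ 32V_x+\frac{16V_x\bar e_x}{c^2}\Big\}\le32V_x+8\sqrt{V_x\bar e_x}.$$

Sum over $x$ and apply Cauchy–Schwarz to obtain
$$\mathbb E\Big[\mathbf 1_{G_{m+1}}\sum_xJ_x^2\Big]\le32W_m+8\sqrt{W_mD_m}.$$
Minkowski's inequality applied to (4) now yields
$$D_{m+1}^{1/2}\le D_m^{1/2}+\sqrt8\,(W_mD_m)^{1/4}+\sqrt{32}\,W_m^{1/2}\le\big(D_m^{1/4}+3W_m^{1/4}\big)^2.\qquad∎$$

### D. Algorithm description

**Algorithm 1** (input: $N\ge4d$ copies and the mask).

1. Set $M=\lfloor N/4\rfloor$ and $N_m=\lceil M/(m+1)^2\rceil$.
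2. Measure $Z^n$ on $M$ copies, obtaining frequencies $f_y$. For $y\in\{0,1\}^n$, set $\hat\psi_y=\sqrt{f_y}$.
3. At each level $m$, measure $N_m$ copies. For each copy, draw $b\in\Omega_m$ and $\sigma\in\{X,Y\}$ uniformly. Record the prefix outcome $x'$, the pivot sign $s$ and the suffix outcome $v$. Set $\zeta=s$ if $\sigma=X$, and $\zeta=is$ if $\sigma=Y$.
4. For $m=0,\dots,n-1$ and each level-$m$ node $x$, compute for each level-$m$ copy
$$R_x=\mathbf 1[x'=x]\ \zeta\ \langle u_1|S(v)|u_0\rangle .$$
Let $\hat z_x$ be the average of $R_x$ multiplied by $|\Omega_m|/(\theta_m3^m)$, or $0$ if $\Omega_m$ is empty. Merge by (3).
5. Output the unit vector $\hat\psi=\hat\psi_\emptyset$.

The algorithm uses at most $M+\pi^2M/6+n\le N$ copies, and its measurements are nonadaptive. The positive factor in step 4 does not affect the phase, so the $\theta_m$ need not be known.

## IV. Results

We treat pure states first, then running time, mixed states and property prediction. All results are analytical, and we report no simulations.

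### A. Reconstructing pure states

Let $\mathcal M=\{m:\theta_m<1\}$ be the set of masked levels, and define
$$\kappa_m=\theta_m(9/5)^m,\qquad \beta=\sum_{m\in\mathcal M}2^{n-m-1}\exp(-\kappa_m/8).$$

**Theorem 1.** There is a universal constant $C$ with the following property. Suppose $\sum_{m\in\mathcal M}\kappa_m^{-1/4}\le1$. Then for every pure state and every $N\ge4d$, there is an event $G$ of probability at least $1-\beta$ such that Algorithm 1 satisfies
$$\mathbb E[\mathcal I\,\mathbf 1_G]\le Cd/N .$$
In particular, $\mathbb E\,\mathcal I\le Cd/N$ when nothing is masked.

*Proof.* Fix a level-$m$ node and condition on the earlier levels. This fixes $u_0,u_1$ and leaves the level-$m$ mask independent. Write $\theta=\theta_m$ and $\tau_m=(1-\theta)/\kappa_m$. The hypothesis implies $\tau_m\le1$. Define
$$A=|u_1\rangle\langle u_0|,\qquad B=|\psi_{x1}\rangle\langle\psi_{x0}|,\qquad \Phi_b(K)=\sum_{v\in b}\langle v|K|v\rangle\langle u_1|S(v)|u_0\rangle .$$
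Since $(X+iY)/2=|0\rangle\langle1|$, we have $\mathbb E[R_x\mid b]=\Phi_b(B)$. Equation (1) gives
$$\mathbb E_b\Phi_b(K)=\langle u_1|K|u_0\rangle,\qquad \Phi_b(A)=2^{-m}\sum_{P\subset b}3^{|P|}|\langle u_1|P|u_0\rangle|^2\ge0. \tag{5}$$
Here $\mathbb E_b$ averages over all $3^m$ strings. Cauchy–Schwarz over $v$, followed by Lemma 1, gives
$$\mathbb E_b\big|\Phi_b(|\alpha\rangle\langle\alpha'|)\big|^2\le\gamma^m\|\alpha\|^2\|\alpha'\|^2. \tag{6}$$

Decompose $\hat z_x=\lambda_xz_x+\mu+\nu$, where
$$\lambda_x=\frac1{\theta3^m}\sum_b\xi_b\Phi_b(A),\qquad \mu=\frac1{\theta3^m}\sum_b\xi_b\Phi_b(B-z_xA).$$
The shot noise $\nu$ has mean zero given the mask. We bound the three terms in turn.

*Signal.* By (5) and (6), $\lambda_x$ is a sum of independent nonnegative variables. Their means sum to $1$ and their second moments sum to at most $\gamma^m/(\theta3^m)=1/\kappa_m$. Using $e^{-t}\le1-t+t^2/2$ for $t\ge0$, we get $\mathbb E e^{-s\lambda_x}\le\exp(-s+s^2/(2\kappa_m))$ for $s>0$. Taking $s=\kappa_m/2$ gives
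$$\Pr[\lambda_x<1/2]\le\exp(-\kappa_m/8).$$
If $\theta=1$, then $\lambda_x=1$. A union bound shows that $G=G_n$ has probability at least $1-\beta$.

*Mask noise.* By (5), $\mathbb E\mu=0$. Moreover,
$$B-z_xA=|w_1\rangle\langle\psi_{x0}|+c_1|u_1\rangle\langle w_0|,\qquad \|w_1\|\sqrt{p_{x0}}+|c_1|\,\|w_0\|\le\sqrt{p_x\bar e_x}.$$
Apply (6) to both rank-one terms. Independence of the $\xi_b$ then gives
$$\mathbb E|\mu|^2=\frac{1-\theta}{\theta3^m}\,\mathbb E_b|\Phi_b(B-z_xA)|^2\le\tau_mp_x\bar e_x .$$

*Shot noise.* Lemma 1 with $\omega=\sum_j|\psi_{xj}\rangle\langle\psi_{xj}|$ gives $\mathbb E_b\,\mathbb E[|R_x|^2\mid b]\le\gamma^mp_x$. Also $\mathbb E[|\Omega_m|\xi_b]=\theta(1-\theta+\theta3^m)$. Hence
$$\mathbb E|\nu|^2\le\frac{\sum_b\mathbb E[|\Omega_m|\xi_b]\ \mathbb E[|R_x|^2\mid b]}{\theta^29^mN_m}\le\frac{(1+\tau_m)\gamma^mp_x}{N_m}\le\frac{2\gamma^mp_x}{N_m}.$$

*Summing the levels.* The terms $\mu$ and $\nu$ are uncorrelated, so Lemma 2 applies with $V_x=\tau_m\bar e_x+2\gamma^m/N_m$. There are $2^{n-m-1}$ nodes at level $m$, so
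$$W_m=\tau_mD_m+\frac{d\,(5/6)^m}{N_m}.$$
Consequently,
$$D_{m+1}^{1/4}\le(1+3\tau_m^{1/4})D_m^{1/4}+3(d/M)^{1/4}(m+1)^{1/2}(5/6)^{m/4}.$$
At the leaves, $(\sqrt{f_y}-\sqrt{p_y})^2\le(f_y-p_y)^2/p_y$ when $p_y>0$, and $f_y=0$ when $p_y=0$. Thus $D_0\le d/M$. Since $\prod_m(1+3\tau_m^{1/4})\le\exp(3)$,
$$D_n\le\exp(12)\,\frac dM\Big[1+3\sum_{m\ge0}(m+1)^{1/2}(5/6)^{m/4}\Big]^4 .$$
The series converges, $M\ge N/8$, and $\mathcal I\le2-2\mathcal F=e_\emptyset$. ∎

The mask noise is proportional to the error already present. This is why missing settings create no error floor as $N$ grows.

**Corollary 1.** For every pure state and $0<\epsilon<1$, $O(d/\epsilon)$ copies give $\mathcal I\le\epsilon$ with probability at least $9/10$ in each of the following cases. The implied constant in the copy count is universal.

(a) All settings are available.

(b) The experimenter uses a suitable random design with $O((5/3)^n)$ settings.

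(c) Each setting survives independently with probability $\theta>0$, apart from a fixed core of $O((n/\theta^2)^{1.87})$ settings that is always available.

*Proof.* On $G$, Markov's inequality gives $\mathcal I\le30Cd/N$ except with probability $1/30$. This proves (a).

For (b), take $\theta_m=\min\{1,\,625(n-m)^5(5/9)^m\}$. Masked levels have $\kappa_m=625(n-m)^5$. Therefore $\sum_{m\in\mathcal M}\kappa_m^{-1/4}\le\frac15\sum_{j\ge1}j^{-5/4}<1$ and $\beta<10^{-30}$. The expected number of settings is at most
$$1+1250\sum_{j\ge1}j^5(5/3)^{n-j}=O((5/3)^n).$$
Aborting when the number exceeds 30 times its mean adds at most $1/30$ to the failure probability.

For (c), let $k$ be the least integer with $\theta^2(9/5)^k\ge3000n$. The core consists of $Z^n$ and all levels below $k$. It has at most $3^k$ settings, and $\log3/\log(9/5)<1.87$. For $m\ge k$, a pair survives with probability $\theta_m=\theta^2$. Then
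$$\sum_{m\in\mathcal M}\kappa_m^{-1/4}\le\frac{3000^{-1/4}}{1-(5/9)^{1/4}}<1,\qquad \beta\le2^n\exp(-375n).\qquad∎$$

**Remark 2.** The constant $C$ in this proof is very large and has not been optimized. Appendix C shows that, without a mask, a different allocation of copies gives $\limsup_{N\to\infty}N\,\mathbb E\,\mathcal I\le39d$ for almost every state. The lower bound (2) is $d-1$ on this scale.

### B. Nearly linear running time

Evaluating $R_x$ directly is expensive at high levels. However, a variance of $2^m/\mathrm{poly}(m)$ already makes the series converge, so full snapshots are needed on only $O(\log m)$ qubits. Appendix B uses this observation to prove the following.

**Theorem 2.** There is a nonadaptive Pauli scheme that achieves $\mathbb E\,\mathcal I\le\epsilon$ for every pure state. It uses $O(d/\epsilon)$ copies and $\mathrm{poly}(n)\,d/\epsilon$ arithmetic operations.

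For failure probability $\delta$, repeat the scheme $O(\log(1/\delta))$ times at accuracy $\epsilon/90$. Return an estimate within trace distance $2\sqrt\epsilon/3$ of more than half of the estimates. By Markov's and Hoeffding's inequalities, with probability at least $1-\delta$ a majority lies within $\sqrt\epsilon/3$ of the true state. The output then has $\mathcal I\le\epsilon$, using $O(d\log(1/\delta)/\epsilon)$ copies in total.

### C. Reconstructing density matrices

For a mixed state, we store a subspace at each node. All settings are assumed available.

**Theorem 3.** Let $a=\log_2(20/3)<2.74$ and $1\le r\le d$. There is a nonadaptive Pauli scheme that achieves $\mathbb E\,\mathcal I\le\epsilon$ for every state of rank at most $r$, using $O(dr^a/\epsilon^2)$ copies.

*Proof.* Let $\rho_x=(\langle x|\otimes I)\rho(|x\rangle\otimes I)$, $p_x=\mathrm{Tr}\rho_x$ and $m_0=\lfloor\log_2r\rfloor$. Fix an integer $M\ge d$. For $|x|=n-m_0$, set $\Pi_x=I$.

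For $m=m_0+1,\dots,n$, measure $N_m=\lceil M/(m-m_0)^2\rceil$ copies. Use $Z$ on the first $n-m$ qubits and a uniform setting on the others. For $|x|=n-m$, let $Q=\Pi_{x0}\oplus\Pi_{x1}$, whose rank lies between $r$ and $2r$. The average $\hat K$ of $\mathbf 1[x'=x]\,QS(v)Q$ is unbiased for $K=Q\rho_xQ$. Applying Lemma 1 to each matrix entry gives
$$\mathbb E\|\hat K-K\|_F^2\le4r^2\gamma^mp_x/N_m .$$

Let $\Pi_x$ project onto $r$ leading eigenvectors of $\hat K$ within the range of $Q$. Let $\Pi^*\le Q$ be a rank-$r$ projector containing the support of $K$. Since $\mathrm{Tr}(\Pi_x\hat K)\ge\mathrm{Tr}(\Pi^*\hat K)$, the weight lost at this node is
$$\mathrm{Tr}K-\mathrm{Tr}(\Pi_xK)\le\mathrm{Tr}\big[(\Pi^*-\Pi_x)(K-\hat K)\big]\le\sqrt{2r}\,\|\hat K-K\|_F .$$
These losses telescope to $\ell=1-\mathrm{Tr}(\Pi\rho)$, where $\Pi=\Pi_\emptyset$. Using $\sum_x\sqrt{p_x}\le2^{(n-m)/2}$,
$$\mathbb E\,\ell\le\sum_{m>m_0}\sqrt{8r^3d\,(5/6)^m/N_m}=O\big(\sqrt{dr^a/M}\big).$$

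Finally, measure $M$ fresh copies in uniform settings, and let $\hat K$ now be the average of $\Pi S(v)\Pi$. By Lemma 1, $t=\|\hat K-\Pi\rho\Pi\|_1$ satisfies $\mathbb Et\le\sqrt{r^3\gamma^n/M}\le\sqrt{dr^a/M}$. Output a density matrix $\hat\rho$ closest to $\hat K$ in trace norm.

If $\ell<1$, put $\rho'=\Pi\rho\Pi/(1-\ell)$. Then $\mathcal I(\rho,\rho')=\ell$, and the Fuchs–van de Graaf inequality gives
$$\mathcal I(\rho',\hat\rho)\le\|\rho'-\hat\rho\|_1\le2(\ell+t).$$
Since $\sqrt{\mathcal I}$ is a metric, $\mathcal I(\rho,\hat\rho)\le6\ell+4t$. This also holds trivially when $\ell=1$. The scheme uses $O(M)$ copies, so $M=O(dr^a/\epsilon^2)$ suffices. ∎

For fixed $r$, this replaces the factor $n3^n$ in the infidelity guarantee obtained from [5] by $2^n$. For fixed $r\ge2$ and large $d$, nonadaptive single-copy measurements require $\Omega(d/(\epsilon^2\log(1/\epsilon)))$ copies [14]. Theorem 3 is then optimal up to the factor $\log(1/\epsilon)$.

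### D. Predicting masked probabilities and properties

Trace distance is at most $\sqrt{\mathcal I}$. The reconstructed state therefore predicts the distribution of every setting, including masked ones, to total variation distance $\sqrt{\mathcal I}$. This supplies a guarantee for the frequency-completion task used as pre-training in [1].

Lemma 1 with $u=u'$ also shows that the fidelity $\langle u|\rho|u\rangle$ with any pure target can be estimated to additive error $\epsilon$ from $O(d^{0.737}/\epsilon^2)$ copies. This improves the exponent $0.7716$ reported in [10].

## V. Conclusion

Nonadaptive Pauli measurements learn every pure state from $\Theta(2^n/\epsilon)$ copies, and they continue to do so when all but an exponentially small fraction of the settings are omitted.

The results have limitations. They assume ideal measurements and an exact rank bound. The mask guarantee holds for each state over a random mask, rather than for one mask and all states at once. Theorem 2 uses a different design from Corollary 1(b), and its polynomial factor has high degree. The optimal number of settings, between $(3/2)^n$ and $(5/3)^n$, and the optimal dependence on the rank remain open.

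## Appendix

### A. Proof of Lemma 1

We dominate the second-moment operator by a fully separable one and then use induction. The separable operator belongs to the family studied in [15], and the induction follows the multiplicativity argument for entanglement-breaking maps [16].

On three qubits, let $F_{ij}$ be the swap, and put
$$\Sigma_{ij}=X_iX_j+Y_iY_j+Z_iZ_j=2F_{ij}-I,\qquad \Sigma=\Sigma_{12}+\Sigma_{13}+\Sigma_{23}.$$
The operator $\Sigma$ has eigenvalues $\pm3$, and $\Pi_{\rm sym}=(3I+\Sigma)/6$ projects onto the symmetric subspace.

By the swap identity, the left side of Lemma 1 equals
$$\mathrm{Tr}\big[(\omega\otimes|u\rangle\langle u|\otimes|u'\rangle\langle u'|)\,(TF_{23})^{\otimes m}\big],$$
where
$$T=\frac13\sum_{\sigma\in\{X,Y,Z\}}\sum_{s=\pm1}\frac{I+s\sigma}2\otimes\frac{I+3s\sigma}2\otimes\frac{I+3s\sigma}2=\frac{I+\Sigma_{12}+\Sigma_{13}+3\Sigma_{23}}4 .$$
Equivalently, $T=\frac32\Pi_{\rm sym}-(I-F_{23})$. Hence
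$$TF_{23}=\tfrac32\Pi_{\rm sym}+(I-F_{23})=\tfrac14\big(5I+\Sigma_{12}+\Sigma_{13}-\Sigma_{23}\big).$$

The spin flip $\omega\mapsto Y^{\otimes m}\omega^{\mathsf T}Y^{\otimes m}$ preserves positivity and trace, and it negates each single-qubit Pauli matrix. Applying it to the first register replaces $TF_{23}$ by $H=(5I-\Sigma)/4$. Now
$$0\le H\le H+\tfrac16\Pi_{\rm sym}=\tfrac43\big(I-\Sigma/6\big)=:H',$$
so $H^{\otimes m}\le H'^{\otimes m}$. It suffices to show that, for positive semidefinite $\alpha_1,\alpha_2,\alpha_3$,
$$\mathrm{Tr}\big[(\alpha_1\otimes\alpha_2\otimes\alpha_3)H'^{\otimes m}\big]\le(5/3)^m\prod_i\mathrm{Tr}\,\alpha_i. \tag{7}$$

For $m=1$, normalize the $\alpha_i$ and let $r_i$ be their Bloch vectors. Since $\|r_1+r_2+r_3\|^2\ge0$, we have $\sum_{i<j}r_i\cdot r_j\ge-3/2$. The left side of (7) is therefore at most $\frac43(1+\frac14)=\frac53$.

For the induction, take unit vectors $n_1,n_2,n_3$ with pairwise inner product $-1/2$. Let $O$ be Haar-random in $O(3)$, and set $K_i=I+(On_i)\cdot(X,Y,Z)\ge0$. Odd moments of $O$ vanish, and $\mathbb E[(On_i)(On_j)^{\mathsf T}]=-I/6$ for $i\ne j$. Thus
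$$H'=\tfrac43\,\mathbb E[K_1\otimes K_2\otimes K_3].$$
Insert this expression for the first tensor factor in (7). The operators $\mathrm{Tr}_1[(K_i\otimes I)\alpha_i]$ are positive semidefinite, so the induction hypothesis bounds the left side by
$$(5/3)^{m-1}\cdot\tfrac43\,\mathbb E\prod_i\mathrm{Tr}[(K_i\otimes I)\alpha_i].$$
The factor after $(5/3)^{m-1}$ is the $m=1$ expression for the first-qubit marginals. This proves (7). ∎

### B. Proof of Theorem 2

**Design.** Fix $\eta\in(0,1)$ and use $\lceil d/\eta\rceil$ copies for the leaves. At level $m$, set
$$k=\min\{m,\lceil30\log_2(m+2)\rceil\},\qquad h=m-k,\qquad L_m=\lceil\gamma^k(m+1)^5/\eta\rceil .$$
Split the suffix into $h$ qubits followed by $k$ qubits, and run $L_m$ independent batches.

In each batch, draw a uniform symmetric matrix $\Gamma\in\mathbb F_2^{h\times h}$ and a uniform $t\in\mathbb F_2^h$. For every $a\in\mathbb F_2^h$, measure the Hermitian Pauli string $P\propto X^aZ^{\Gamma a+t}$ on $2^{n-m}$ copies. Its eigenvalue $y$ is a product of single-qubit Pauli outcomes. On each copy, measure the last $k$ qubits in a fresh uniform setting, and measure the prefix and pivot as in Algorithm 1.

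Level $m$ uses
$$N_m=L_md\,2^{-k}\le2(m+1)^5(5/6)^k\,d/\eta$$
copies. Since $(5/6)^k\le\max\{(5/6)^m,(m+2)^{-7}\}$, the total is $O(d/\eta)$.

Merge by (3), with $\hat z_x$ the average of
$$R_x=\mathbf 1[x'=x]\ \zeta\,y\ 2^h\langle u_1|P\otimes S(v)|u_0\rangle .$$

**Error.** Let $A,B$ be as in the proof of Theorem 1. Write $A_P=\mathrm{Tr}_h[(P\otimes I)A]$, and define $B_P$ likewise. Then
$$g(P):=\mathbb E[R_x\mid P]=2^h\,\mathrm{Tr}(A_P^\dagger B_P).$$
Averaged over a batch, $P$ is uniform among the $4^h$ strings. Hence $\mathbb E\hat z_x=\mathrm{Tr}(A^\dagger B)=z_x$, and we may take $\lambda_x=1$.

For the shot noise, write $u_j=\sum_i|i\rangle\otimes u_{j,i}$. Parseval's identity gives
$$\sum_P|\langle u_1|P\otimes S(v)|u_0\rangle|^2=2^h\sum_{i,i'}|\langle u_{1,i}|S(v)|u_{0,i'}\rangle|^2 .$$
The law of $(x',v)$ does not depend on $P$, so Lemma 1 gives $\mathbb E_P\mathbb E[|R_x|^2\mid P]\le2^h\gamma^kp_x$.

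For the noise due to the design, note that $\|B_P\|_F\le\|B\|_1\le p_x$ and $\sum_P\|A_P\|_F^2=2^h$. Thus $\mathbb E_P|g(P)|^2\le2^hp_x^2$. The vectors $\Gamma a+t$ are uniform and pairwise independent, because $\Gamma c$ is uniform for each $c\ne0$. The average of $g$ over one batch therefore has variance at most $p_x^2$.

Lemma 2 now applies with $V_x=p_x/L_m+2^h\gamma^k/N_m$, and
$$W_m=\frac{1+\gamma^k/2}{L_m}\le\frac{2\eta}{(m+1)^5}.$$
Since $D_0\le\eta$ and $\sum_m(m+1)^{-5/4}$ converges, $\mathbb E\,\mathcal I=O(\eta)$. Choose $\eta$ to be a small constant multiple of $\epsilon$.

**Time.** Each of the $4^k$ entries of $A_P$ has the form $\langle\alpha|X^aZ^{\Gamma a+t}|\alpha'\rangle$, up to a known phase. Let $q(j)=j^{\mathsf T}\Gamma j\bmod4$, computed over the integers for $j\in\{0,1\}^h$. Then $q(j\oplus a)\equiv q(j)+q(a)+2j^{\mathsf T}\Gamma a\pmod4$, so
$$\langle\alpha|X^aZ^{\Gamma a+t}|\alpha'\rangle=i^{-q(a)}\sum_j\big[\bar\alpha_{j\oplus a}\,i^{q(j\oplus a)}\big]\big[\alpha'_j\,i^{-q(j)}(-1)^{t\cdot j}\big].$$
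This is a convolution over $\mathbb F_2^h$. Fast Walsh–Hadamard transforms evaluate it for all $a$ in $\mathrm{poly}(n)2^h$ operations.

Given $A_P$, each copy affects one node and costs $\mathrm{poly}(n)4^k$ operations. Both $4^k$ and $\eta L_m$ are polynomial in $n$. Summing over nodes, batches and levels gives $\mathrm{poly}(n)\,d/\eta$. ∎

### C. The asymptotic constant

Fix $n$ and a state with no zero amplitudes, and use no mask. Divide the $N$ copies so that the leaves receive weight $1$ and level $m$ receives weight $(5/6)^{m/2}$. As before, call the resulting counts $M$ and $N_m$.

All frequencies and all $\hat z_x$ are averages of bounded variables. By Hoeffding's inequality and induction over the levels, every $\sqrt{e_x}$ and $|\hat z_x-z_x|$ is $O(N^{-1/3})$ outside an event of probability $o(1/N)$. On the remaining event, with $a_j=|c_j|\,\|\hat\psi_{xj}\|$,
$$e_x-\bar e_x=2\big(a_0+a_1-|a_0+a_1e^{i\Delta}|\big)=(1+o(1))\,\frac{p_{x0}p_{x1}}{p_x}\,\Delta^2 .$$
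Here $\Delta=\mathrm{Im}(\nu/z_x)+O(|\nu|^2)$ with $\nu=\hat z_x-z_x$, and $|z_x|^2\to p_{x0}p_{x1}$.

The two pivot bases give opposite values of $\zeta^2$ and the same law of $(x',v)$, so $\mathbb ER_x^2=0$. Each real quadrature of $R_x$ therefore has second moment at most $\gamma^mp_x/2$. It follows that
$$\mathbb E(e_x-\bar e_x)\le(1+o(1))\,\frac{\gamma^m}{2N_m}.$$
Expanding the square root shows that the leaves contribute $(1+o(1))(d-1)/(4M)$. Summing over the tree,
$$\limsup_{N\to\infty}N\,\mathbb E\,\mathcal I\le\frac d4\Big(1+\sum_{m\ge0}(5/6)^{m/2}\Big)^2<39d.\qquad∎$$
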